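\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ad}{\mathbb A}
\newcommand{\DG}[1]{\mathbb D_{#1}}
\newcommand{\A}[1]{\mathbf A_{#1}}
\newcommand{\bS}{\mathbf S}
\newcommand{\cM}{\mathcal M}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\OG}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
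\numberwithin{equation}{section}

\title{Maximizing sextics and complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Degtyarev proved that the $n$ irreducible maximizing plane sextics with a
given set of double points are Galois conjugate, that their minimal field of
definition has degree~$n$, and that its Galois group is dihedral if $n>2$.
The known proof requires the equations of all these curves. We give a short
proof that uses no equations, deriving the theorem from the classification of
sextics and complex multiplication of elliptic curves. It also explains why
the groups are dihedral.
\end{abstract}

\maketitle

\section{Introduction}

A plane sextic with simple singularities is \emph{maximizing} if its total
Milnor number equals~$19$, the largest value possible~\cite{Persson}. Such
curves have no moduli, so one can ask how the Galois group permutes them and
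over which fields they can be written down. For irreducible curves with double
points only, both questions were answered by Degtyarev~\cite{D:ACC}.

That answer is the outcome of a large computation. The equation of every curve
is found first, either by the method of Artal, Carmona, and
Cogolludo~\cite{ACC}, or from Orevkov's parametrizations~\cite{Orevkov}, or in
the earlier literature; many of the equations are too long to be printed. Then
a projective invariant is evaluated on each curve, and the field it generates
and the Galois group are determined case by case. We know of no other proof.
The purpose of this paper is to replace the computation with a short argument.

\subsection{Principal results}
Throughout, $\bS=\A{m_1}+\A{m_2}+\cdots$, $\sum m_i=19$, is the set of
singularities of an irreducible sextic, and $\cM=\cM(\bS)$ is the finite set
of projective equivalence classes of irreducible sextics with these
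singularities. We write $n:=|\cM|=r+2c$, where $r$ classes are fixed by
complex conjugation and the others form $c$ pairs. We denote by $\DG{2n}$ the
dihedral group of order~$2n$.

\begin{theorem}[{Degtyarev \cite[Theorem 1.1]{D:ACC}}]\label{th.main}
There are a number field~$\Bbbk$ of degree~$n$ and a sextic~$D$ defined
over~$\Bbbk$ with the following properties.
\begin{enumerate}
\item The images of~$D$ under the $n$ embeddings
$\iota\colon\Bbbk\hookrightarrow\C$ represent the $n$ elements of~$\cM$.
\item If a curve projectively equivalent to $\iota(D)$ has an equation with
coefficients in a field $F\subset\C$, then $\iota(\Bbbk)\subset F$.
\item If $n>2$, the Galois closure~$K$ of~$\Bbbk$ has
$\Gal(K/\Q)\cong\DG{2n}$.
\end{enumerate}
\end{theorem}

The proof also identifies the quadratic field fixed by the rotations.

\begin{addendum}\label{ad.main}
If $n>2$, then $K$ is a cyclic extension of degree~$n$ of $\Q(\sqrt{-d})$,
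where $d:=2\prod(m_i+1)$.
\end{addendum}

Both statements are proved in \S\ref{s.proof}. For example,
$\bS=\A{13}+\A6$ has $d=14^2$, and the field $\Bbbk=\Q(\sqrt[4]{-7})$ listed
in~\cite{Orevkov} does have Galois closure cyclic over~$\Q(i)$.

As in~\cite{D:ACC}, our starting point is the lattice theoretic classification
due to Yang~\cite{Yang} and Shimada~\cite{Sh:moduli}; see
\cite[Table~1]{D:double} or \cite[\S2]{AD}. It is reproduced in
Table~\ref{tab}; the term \emph{special} is explained in \S\ref{s.notation}.
Only three features of the table are used:
\begin{enumerate}
\item[(T1)] either all curves in~$\cM$ are non-special, or $r+c=1$;
\item[(T2)] $n\in\{1,2,3,6\}$, except that $n=4$ for $\bS=\A{13}+\A6$;
\item[(T3)] some type $\A m$, $m\ge2$, occurs in~$\bS$ exactly once, except
for $\bS=3\A6+\A1$, which has $n=1$.
\end{enumerate}

\begin{table}[ht]
\caption{The $39$ sets of singularities}\label{tab}
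\small
\begin{tabular}{cl}
\hline
$(r,c)$&Non-special sextics\\
\hline
$(1,0)$&$\A{12}+\A4+\A3$,\quad $\A{10}+\A4+\A3+\A2$,\quad $\A7+2\A4+2\A2$\\[2pt]
$(0,1)$&$\A{15}+\A4$,\quad $\A{12}+\A7$,\quad $\A{10}+\A6+\A3$,\\
&$\A8+\A7+\A4$,\quad $\A7+2\A6$\\[2pt]
$(2,0)$&$\A{19}$,\quad $\A{16}+\A3$,\quad $\A{13}+\A4+\A2$,\quad
 $\A{11}+2\A4$,\quad $\A{10}+\A9$,\\
&$\A{10}+\A7+\A2$,\quad $\A{10}+\A5+\A4$,\quad $\A{10}+\A4+2\A2+\A1$,\\
&$\A7+\A6+\A4+\A2$,\quad $2\A6+\A4+\A2+\A1$,\quad $\A6+\A5+2\A4$\\[2pt]
$(1,1)$&$\A{18}+\A1$,\quad $\A{16}+\A2+\A1$,\quad $\A{12}+\A6+\A1$,\\
&$\A{12}+\A4+\A2+\A1$,\quad $\A{10}+\A8+\A1$,\quad $\A{10}+\A6+\A2+\A1$,\\
&$\A{10}+2\A4+\A1$,\quad $\A9+\A6+\A4$,\quad $\A8+\A6+\A4+\A1$\\[2pt]
$(0,2)$&$\A{13}+\A6$\\[2pt]
$(0,3)$&$\A{14}+\A4+\A1$\\
\hline
&Special sextics\\
\hline
$(1,0)$&$\A{17}+\A2$,\quad $\A{14}+\A3+\A2$,\quad $\A{14}+2\A2+\A1$,\quad
 $\A{11}+\A4+2\A2$,\\
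&$\A9+2\A4+\A2$,\quad $2\A8+\A3$,\quad $\A8+\A4+3\A2+\A1$,\quad $3\A6+\A1$\\[2pt]
$(0,1)$&$\A8+\A5+\A4+\A2$\\
\hline
\end{tabular}
\end{table}

No result of~\cite{D:ACC} is used. On the other hand, our argument does not
produce the equations, and it says nothing about the fundamental groups
computed from them in~\cite{D:ACC}.

\subsection{The idea}
The $K3$-surface covering a maximizing sextic has transcendental lattice of
rank two. By complex multiplication, the Galois group of an imaginary
quadratic field moves this lattice by adelic \emph{rotations}, and all such
rotations occur. By Nikulin's theory, two non-special sextics with the same
singularities differ by an adelic \emph{isometry}. Thus, it remains to correct
one sign, the determinant, at each prime. This is our main step,
Lemma~\ref{lem.signs}; it works because, of any two singular points, one has
Milnor number at most~$9$. To descend a curve to its field of moduli, we fix a
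singular point and its tangent, which reduces $\PGL_3$ to the group of
triangular matrices.

The closest earlier work is that of Sch\"utt~\cite{Schutt} and
Shimada~\cite{Sh:trans}, who used complex multiplication to show that the
transcendental lattices of the conjugates of a $K3$-surface of Picard
rank~$20$ fill a genus. Shimada~\cite{Sh:Zariski,Sh:conj} applied this to
construct conjugate maximizing sextics, and the idea of using complex
multiplication for these curves is his. However, distinct sextics often share
the transcendental lattice, so we have to follow its gluing to the
N\'eron--Severi lattice as well. For related results on the fields of moduli
and of definition of the surfaces themselves, see
\cite{Laface,Valloni,Valloni2}. Local determinants are also a part of the
Miranda--Morrison theory, applied to non-maximizing sextics in~\cite{AD}, and
the use of a marked point for descent is a familiar device, cf.~\cite{DE}.

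\subsection{Contents of the paper}
In \S\ref{S.K3}, we collect the general facts on $K3$-surfaces that are
needed. In \S\ref{S.Galois}, we determine the Galois action on non-special
sextics. The descent and the proof of the theorem are found in
\S\ref{S.proofs}.

\section{The covering $K3$-surface}\label{S.K3}

This section contains known results, stated in a form convenient for
\S\ref{S.Galois}.

\subsection{Terminology and notation}\label{s.notation}
Let $D$ be a sextic representing an element of~$\cM$, and let $X$ be the
$K3$-surface obtained by resolving the double plane branched along~$D$. The
even unimodular lattice $L:=H^2(X,\Z(1))$ contains the N\'eron--Severi
lattice~$N$ and the transcendental lattice $T:=N^\perp$. The pull-back~$h$ of a
line, $h^2=2$, and the exceptional curves span a sublattice of finite index
\[
\Z h\oplus\A{m_1}\oplus\A{m_2}\oplus\cdots\subset N.
\]
The sextic is \emph{non-special} if this inclusion is an equality. (By
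\cite{D:Oka}, this agrees with the usual definition in terms of the
fundamental group.) The objects attached to a second sextic~$D'$ are denoted by
$L'$, $N'$, etc.

For a lattice~$\Lambda$, put $\Lambda_p:=\Lambda\otimes\Z_p$ and
$\hat\Lambda:=\prod_p\Lambda_p$. If $\Lambda$ is even, the group
$\discr\Lambda:=\Lambda^*/\Lambda$ carries the quadratic form
$x\mapsto x^2\bmod2\Z$. Recall that $\discr\A m\cong\Z/(m+1)$ and that any
isometry of~$\A m$ acts on this group by~$\pm1$. We use two facts from
\cite[\S1.6 and \S1.9]{Nikulin}.
\begin{enumerate}
\item[(N1)] There is a canonical anti-isometry $\discr N\cong\discr T$. A pair
of isometries $N_p\to N'_p$, $T_p\to T'_p$ extends to an isometry
$L_p\to L'_p$ if and only if the two induce the same map on the $p$-parts of
the discriminants.
\item[(N2)] If $T$, $T'$ are even lattices of the same signature, the
$p$-part of any isometry $\discr T\to\discr T'$ is induced by an isometry
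$T_p\to T'_p$.
\end{enumerate}
It follows that \emph{any isometry $N\to N'$ extends to an isometry
$L_p\to L'_p$ for each~$p$.}

The plane $V:=T\otimes\Q$ is positive definite. Its Hodge structure is a choice
of one of the two isotropic lines in $V\otimes\C$, i.e., an orientation. The
Hodge endomorphisms of~$V$ form a field isomorphic to
$E:=\Q(\sqrt{-\det T})\subset\C$. Let $\Ad:=\hat\Z\otimes\Q$ be the ring of
finite adeles, $V_\Ad:=V\otimes\Ad$, and $E_\Ad:=E\otimes\Ad$. By Hilbert's
Theorem~90 for ideles,
\begin{equation}\label{eq.90}
\SO(V_\Ad)=\{g\in E_\Ad^\times\mid g\bar g=1\}
 =\{s/\bar s\mid s\in E_\Ad^\times\}.
\end{equation}

\subsection{Adelic isometries}

\begin{definition}
An \emph{adelic isometry} $\varphi\colon D\to D'$ is a $\hat\Z$-linear isometry
$\hat L\to\hat L'$ taking $N$ onto~$N'$ and $h$ to~$h'$. An element
$g=(g_p)\in\OG(V_\Ad)$ is a \emph{multiplier} of~$\varphi$ if
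$\varphi=\eta\circ g$ on~$V_\Ad$ for some Hodge isometry $\eta\colon V\to V'$.
\end{definition}

A multiplier always exists. Indeed, $\varphi$ shows that the positive definite
planes $V$, $V'$ are isometric over each~$\Q_p$. By the Hasse--Minkowski
theorem, they are isometric over~$\Q$, and a reflection corrects the
orientation if necessary. The multiplier is unique up to $\SO(V)$, so that the
\emph{sign} $\det g_p=\pm1$ of~$\varphi$ at a prime~$p$ is well defined.

\begin{lemma}\label{lem.Torelli}
If adelic isometries $\varphi'\colon D\to D'$ and $\varphi''\colon D\to D''$
have a common multiplier, then $D'$ and $D''$ are projectively equivalent.
\end{lemma}

\begin{proof}
The map $\varphi''\circ(\varphi')^{-1}$ takes $N'$ to~$N''$ and restricts to a
Hodge isometry $V'\to V''$. Being rational and integral at each prime, it is a
Hodge isometry $L'\to L''$, and it takes $h'$ to~$h''$. After composing it with
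reflections in exceptional curves, we may assume that it also matches the
exceptional curves, and hence takes an ample class to an ample class. By the
Torelli theorem~\cite{PSS}, it is induced by an isomorphism $X'\cong X''$.
Finally, each sextic is the branch curve of the map defined by its
polarization.
\end{proof}

\subsection{Complex multiplication}
An automorphism $\sigma\in\Aut\C$ takes $D$ to a sextic~$D^\sigma$ with
covering surface~$X^\sigma$; this defines an action of $\Aut\C$ on~$\cM$. Since
$\hat L$ is the \'etale cohomology group $H^2(X,\hat\Z(1))$, we also obtain an
adelic isometry $\sigma_*\colon D\to D^\sigma$.

Let $\art\colon E_\Ad^\times\to\Gal(E^{\mathrm{ab}}/E)$ be the Artin map. It is
onto, as $E$ is imaginary, and
\begin{equation}\label{eq.conj}
\art(\bar s)=\kappa\art(s)\kappa^{-1},
\end{equation}
where $\kappa$ is complex conjugation.

\begin{theorem}[{see \cite{Rizov} or \cite[Theorem 4.2]{Valloni}}]\label{th.CM}
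If $\sigma\in\Aut(\C/E)$ restricts to $\art(s)$ on~$E^{\mathrm{ab}}$, then
$s/\bar s$ is a multiplier of $\sigma_*\colon D\to D^\sigma$.
\end{theorem}

(Other conventions for $\art$ or for the action of~$E$ on~$V$ replace
$s/\bar s$ with its inverse; this makes no difference below.) In Picard
rank~$20$ the theorem reduces to elliptic curves, and we recall how.

\begin{proof}
By Shioda and Inose~\cite{SI}, an algebraic correspondence identifies the Hodge
structure~$V$ with the transcendental part of $H^2(C\times C,\Q(1))$, where $C$
is an elliptic curve with complex multiplication by~$E$. Being algebraic, this
identification is compatible with~$\sigma_*$. The transcendental part consists
of the $E$-antilinear elements~$f$ of the K\"unneth summand
$\End_\Q H_1(C,\Q)$. By the main theorem of complex multiplication
\cite[Theorem~5.4]{Shimura}, $\sigma$ acts on $H_1(C,\Q)\otimes\Ad$ as
$\lambda\circ s$ for a Hodge isomorphism
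$\lambda\colon H_1(C,\Q)\to H_1(C^\sigma,\Q)$. Hence
\[
\sigma_*f=\lambda sfs^{-1}\lambda^{-1}=\eta\bigl((s/\bar s)f\bigr),
\qquad\text{where}\quad\eta(f):=\lambda f\lambda^{-1}.
\]
The Hodge isomorphism $\eta$ is an isometry because $\sigma_*$ and $s/\bar s$
are.
\end{proof}

\section{The Galois action}\label{S.Galois}

In this section, all curves in~$\cM$ are assumed non-special. Then they share
the pair $(N,h)$, and
\begin{equation}\label{eq.discr}
\discr T\cong\discr N=\Z/2\oplus\bigoplus_i\Z/(m_i+1),
\end{equation}
the first summand being generated by $h/2$. In particular, they share the field
$E=\Q(\sqrt{-d})$, where $d=2\prod(m_i+1)$.

\subsection{The signs}

\begin{lemma}\label{lem.signs}
For any $D,D'\in\cM$, there is an adelic isometry $D\to D'$ whose sign is $+1$
at every prime.
\end{lemma}

\begin{proof}
By (N1) and (N2), an isometry $(N,h)\to(N',h')$ extends to an adelic isometry
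$\varphi=(\varphi_p)$. We correct its signs.

Call a prime~$p$ \emph{good} if $v^2/2$ is prime to~$p$ for some $v\in T$. The
reflection in such a vector~$v$ preserves~$L_p$ and fixes~$N$ pointwise.
Composing $\varphi_p$ with this reflection changes the sign at~$p$ and does not
affect the other components. Thus, we can make the signs positive at all good
primes at once.

The prime~$2$ is good. Indeed, $h/2\in\discr N$ corresponds to an element
$v/2\in\discr T$ with $v\in T$ and $v^2/4\equiv-1/2\bmod2\Z$, so that $v^2/2$
is odd.

There remain finitely many odd primes. For each such prime~$p$, it suffices to
find an adelic isometry $\psi\colon D\to D$ whose sign is $-1$ at~$p$ and $+1$
elsewhere. Since $p$ is not good, it divides all products in~$T$, i.e.,
$T\subset pT^*$. Therefore, the space
\[
\discr N\otimes\F_p\cong\discr T\otimes\F_p=T^*/pT^*
\]
has dimension two, and $p$ divides exactly two of the numbers $m_i+1$. Let
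$m+1$ be the smaller one. As $\sum m_i=19$, we have $m+1\le10$. Hence, $m+1$ is
a power of~$p$ or twice a power of~$p$.

Let $\varepsilon\in\OG(N)$ be $-\id$ on this summand~$\A m$ and the identity on
the other summands. For a prime $\ell\ne p$, the $\ell$-part of $\discr\A m$ has
order at most~$2$. Hence, $\varepsilon$ acts trivially on the $\ell$-part of
$\discr N$ and extends to $\psi_\ell\in\OG(L_\ell)$ that is the identity
on~$T_\ell$. Let $\psi_p\in\OG(L_p)$ be any extension of~$\varepsilon$. It acts
on $T^*/pT^*$ as $\varepsilon$ acts on $\discr N\otimes\F_p$, that is, with
eigenvalues $-1$ and~$1$. Thus, the determinant of $\psi_p$ on~$T_p$, which
is~$\pm1$, is congruent to $-1$ modulo the odd prime~$p$. So it equals~$-1$, and
$\psi$ is as required.
\end{proof}

\subsection{The group}
Let $G_0$ be the image of $\Aut(\C/E)$ in the group of permutations of~$\cM$.

\begin{proposition}\label{prop.action}
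The group $G_0$ is abelian of order~$n$ and acts transitively on~$\cM$. One has
$\kappa a\kappa^{-1}=a^{-1}$ for all $a\in G_0$.
\end{proposition}

\begin{proof}
Let $D,D'\in\cM$. By Lemma~\ref{lem.signs} and~\eqref{eq.90}, there is an
adelic isometry $D\to D'$ with a multiplier of the form $s/\bar s$. Extend
$\art(s)$ to $\sigma\in\Aut(\C/E)$. By Theorem~\ref{th.CM}, the isometry
$\sigma_*\colon D\to D^\sigma$ has the same multiplier, and $D^\sigma$ is
equivalent to~$D'$ by Lemma~\ref{lem.Torelli}. Thus, the action is transitive.

Now suppose that $\sigma$ restricts to $\art(s)$ with $s=\bar s$. Then, for
each~$D$, the isometry~$\sigma_*$ has the same multiplier as the identity, so
$\sigma$ acts trivially on~$\cM$. Taking $s=1$, we see that $G_0$ is a quotient
of $\Gal(E^{\mathrm{ab}}/E)$. Being abelian and transitive, it has order~$n$.
Taking $s=t\bar t$, $t\in E_\Ad^\times$, and using~\eqref{eq.conj}, we get
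$a\cdot\kappa a\kappa^{-1}=1$ for all $a\in G_0$.
\end{proof}

\begin{lemma}\label{lem.cyclic}
The group $G_0$ is cyclic.
\end{lemma}

\begin{proof}
An abelian group of square free order is cyclic. By (T2), we may assume that
$\bS=\A{13}+\A6$ and $n=4$, and we need an element of~$G_0$ with nontrivial
square. Fix $D\in\cM$. By~\eqref{eq.discr}, we have $\discr T\cong(\Z/14)^2$,
so $T=14T^*$ and $T$ is a unimodular lattice with the form multiplied by~$14$.
Hence, $T$ is similar to~$\Z[i]$, and $\discr T\cong\Z[i]/14$ as a
$\Z[i]$-module.

Since $2$ is a square in~$\Z_7$, we can define $g\in\SO(V_\Ad)$ by
$g_7=(1+i)/\sqrt2$ and $g_p=1$ for $p\ne7$. Write $g=s/\bar s$ and extend
$\art(s)$ to $\sigma\in\Aut(\C/E)$. Then $(\sigma^2)_*$ has multiplier~$g^2$,
which equals $i$ at~$7$ and $1$ elsewhere. Suppose that $D^{\sigma^2}$ is
equivalent to~$D$. Lifting the equivalence to the covering surfaces, we obtain
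an adelic isometry $\psi\colon D\to D$ acting on~$V_\Ad$ as $ug^2$,
$u\in\SO(V)$. Both $\psi$ and~$g^2$ preserve~$\hat T$; hence, $u$ preserves~$T$
and $u\in\{\pm1,\pm i\}$.

On the other hand, $\psi$ preserves the summands of
$N=\Z h\oplus\A{13}\oplus\A6$ and acts by~$\pm1$ on their discriminants $\Z/2$,
$\Z/14$, $\Z/7$. Therefore, $\psi$ is the identity on $\Z[i]/2$ and $\psi^2$ is
the identity on $\Z[i]/7$. The first condition gives $u=\pm1$. Then $\psi^2$
acts on $\Z[i]/7$ as $(\pm i)^2=-1$, contradicting the second one.
\end{proof}

\section{Proofs}\label{S.proofs}

We return to an arbitrary set~$\bS$ in Table~\ref{tab}. Each class in~$\cM$ is
a $\PGL_3$-orbit in the space~$\PP^{27}$ of sextics. As a subvariety with
finitely many conjugates, it is defined over~$\Qb$ and has a $\Qb$-point.
Hence, $\Aut\C$ acts on~$\cM$ through a continuous action of $\Gal(\Qb/\Q)$,
and we may work over~$\Qb$. The \emph{field of moduli} of a class is the number
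field fixed by its stabilizer.

\subsection{The descent}
We use a theorem of Rosenlicht, see \cite[Theorem~10]{Rosenlicht} or
\cite[Theorem~15.11]{Borel}: \emph{a nonempty $\Bbbk$-variety that is a
homogeneous space of a connected $\Bbbk$-split solvable linear group has a
$\Bbbk$-point.} No assumption is made on the stabilizers.

\begin{proposition}\label{prop.descent}
Each class in~$\cM$ contains a curve defined over its field of moduli~$\Bbbk$.
\end{proposition}

\begin{proof}
Assume that $\bS\ne3\A6+\A1$ and choose a type $\A m$, $m\ge2$, as in (T3). The
only singular point of this type and its unique tangent line form a flag
in~$\PP^2$, which is respected by projective equivalences and by Galois
conjugation. Let $Y\subset\PP^{27}$ consist of the curves in the given class
for which this flag is the coordinate one. Then $Y$ is a single orbit of the
group $B\subset\PGL_3$ of triangular matrices. It is invariant under
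$\Gal(\Qb/\Bbbk)$, hence defined over~$\Bbbk$. Since $B$ is connected and split
solvable, $Y$ has a $\Bbbk$-point.

Now let $\bS=3\A6+\A1$, so that $n=1$ and $\Bbbk=\Q$. By the genus formula, the
curve is rational. Let $\Sigma\subset\GL_2(\Q)$ be the symmetric group on three
letters in its standard representation. Its image in $\PGL_2$ is the stabilizer
of a triple of rational points of~$\PP^1$. Parametrize the curve so that this
triple is mapped to the three points~$\A6$, and let $W$ be the space of binary
sextic forms spanned by the components of the parametrization. The class of the
curve determines~$W$ up to~$\Sigma$. Hence, for each $\sigma\in\Gal(\Qb/\Q)$,
there is $\gamma_\sigma\in\Sigma$ such that $\gamma_\sigma\sigma(W)=W$.

The actions of~$\Sigma$ and of the Galois group commute. Hence, $\gamma_\sigma$
normalizes the stabilizer $\Sigma_W$, and it is unique modulo~$\Sigma_W$. Every
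subgroup of~$\Sigma$ has a complement in its normalizer. If all $\gamma_\sigma$
are chosen in a fixed complement of~$\Sigma_W$, they are unique and form a
continuous homomorphism to $\GL_2(\Q)$, hence a cocycle. By Hilbert's
Theorem~90, $\gamma_\sigma=b^{-1}\sigma(b)$ for some $b\in\GL_2(\Qb)$. Then
$\sigma(bW)=b\gamma_\sigma\sigma(W)=bW$ for all~$\sigma$. Thus, $bW$ has a basis
defined over~$\Q$, and this basis parametrizes the required curve.
\end{proof}

\subsection{Proof of Theorem~\ref{th.main} and Addendum~\ref{ad.main}}
\label{s.proof}
The action of $\Aut\C$ on~$\cM$ is transitive. Indeed, by (T1), either
Proposition~\ref{prop.action} applies, or $\cM$ is a single orbit of complex
conjugation. Fix a class in~$\cM$, let $\Bbbk$ be its field of moduli, and use
Proposition~\ref{prop.descent} to represent it by a curve~$D$ defined
over~$\Bbbk$. Then $\sigma|_\Bbbk\mapsto D^\sigma$ is an equivariant bijection
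from the set of embeddings $\Bbbk\hookrightarrow\C$ onto~$\cM$. This proves
that $[\Bbbk:\Q]=n$ and gives statement~(1).

If a curve equivalent to $\iota(D)$ is defined over $F\subset\C$, then
$\Aut(\C/F)$ fixes its class and, hence, fixes $\iota(\Bbbk)$ pointwise. The
fixed field of $\Aut(\C/F)$ is~$F$, and statement~(2) follows.

Finally, let $n>2$. By (T1), the curves are non-special. The bijection above
identifies $\Gal(K/\Q)$ with the image of $\Aut\C$ in the group of permutations
of~$\cM$, which is $G_0\cup\kappa G_0$. By Proposition~\ref{prop.action} and
Lemma~\ref{lem.cyclic}, the group $G_0$ is cyclic of order~$n$, and the
involution~$\kappa$ acts on it by inversion. Since $n>2$, this action is
nontrivial. Hence, $\kappa\notin G_0$ and $\Gal(K/\Q)\cong\DG{2n}$, which is
statement~(3). Moreover, the preimage of~$G_0$ in $\Aut\C$ is exactly
$\Aut(\C/E)$, so that $E\subset K$ and $\Gal(K/E)=G_0$. This proves the
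addendum.
\qed

\begin{thebibliography}{99}

\bibitem{AD}
A.~Akyol and A.~Degtyarev, \emph{Geography of irreducible plane sextics},
Proc. Lond. Math. Soc. (3) \textbf{111} (2015), 1307--1337; arXiv:1406.1491.

\bibitem{ACC}
E.~Artal Bartolo, J.~Carmona Ruber, and J.~I. Cogolludo Agust\'{\i}n,
\emph{On sextic curves with big Milnor number}, Trends in singularities,
Birkh\"auser, Basel, 2002, pp.~1--29.

\bibitem{Borel}
A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Graduate Texts in
Mathematics, vol.~126, Springer, New York, 1991.

\bibitem{DE}
P.~D\`ebes and M.~Emsalem, \emph{On fields of moduli of curves},
J. Algebra \textbf{211} (1999), 42--56.

\bibitem{D:Oka}
A.~Degtyarev, \emph{Oka's conjecture on irreducible plane sextics},
J. Lond. Math. Soc. (2) \textbf{78} (2008), 329--351.

\bibitem{D:double}
A.~Degtyarev, \emph{On plane sextics with double singular points},
Pacific J. Math. \textbf{265} (2013), 327--348; arXiv:1207.1250.

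\bibitem{D:ACC}
A.~Degtyarev, \emph{On the Artal--Carmona--Cogolludo construction},
arXiv:1301.2105.

\bibitem{Laface}
R.~Laface, \emph{The field of moduli of singular K3 surfaces},
arXiv:1601.05579.

\bibitem{Nikulin}
V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their
applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem{Orevkov}
S.~Yu. Orevkov, \emph{Parametric equations of plane sextic curves with a
maximal set of double points}, arXiv:1504.06615.

\bibitem{Persson}
U.~Persson, \emph{Double sextics and singular K-3 surfaces}, Algebraic
geometry, Sitges (Barcelona), 1983, Lecture Notes in Math., vol.~1124,
Springer, Berlin, 1985, pp.~262--328.

\bibitem{PSS}
I.~I. Piatetski-Shapiro and I.~R. Shafarevich, \emph{A Torelli theorem for
algebraic surfaces of type K3}, Math. USSR-Izv. \textbf{5} (1971), 547--588.

\bibitem{Rizov}
J.~Rizov, \emph{Complex multiplication for K3 surfaces}, arXiv:math/0508018.

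\bibitem{Rosenlicht}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups},
Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem{Schutt}
M.~Sch\"utt, \emph{Fields of definition of singular K3 surfaces},
Commun. Number Theory Phys. \textbf{1} (2007), 307--321; arXiv:math/0612396.

\bibitem{Sh:moduli}
I.~Shimada, \emph{On the connected components of the moduli of polarized K3
surfaces}, preprint, 2007.

\bibitem{Sh:Zariski}
I.~Shimada, \emph{On arithmetic Zariski pairs in degree $6$},
arXiv:math/0611596.

\bibitem{Sh:conj}
I.~Shimada, \emph{Non-homeomorphic conjugate complex varieties},
arXiv:math/0701115.

\bibitem{Sh:trans}
I.~Shimada, \emph{Transcendental lattices and supersingular reduction lattices
of a singular K3 surface}, Trans. Amer. Math. Soc. \textbf{361} (2009),
909--949.

\bibitem{Shimura}
G.~Shimura, \emph{Introduction to the arithmetic theory of automorphic
functions}, Princeton University Press, 1971.

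\bibitem{SI}
T.~Shioda and H.~Inose, \emph{On singular K3 surfaces}, Complex analysis and
algebraic geometry, Iwanami Shoten, Tokyo, 1977, pp.~119--136.

\bibitem{Valloni}
D.~Valloni, \emph{Complex multiplication and Brauer groups of K3 surfaces},
Adv. Math. \textbf{385} (2021), 107772; arXiv:1804.08763.

\bibitem{Valloni2}
D.~Valloni, \emph{Fields of definition of K3 surfaces with complex
multiplication}, arXiv:1907.01336.

\bibitem{Yang}
J.-G. Yang, \emph{Sextic curves with simple singularities},
Tohoku Math. J. (2) \textbf{48} (1996), 203--227.

\end{thebibliography}

\end{document}
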